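\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\e{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short construction of bowl-type solitons]{A short construction of bowl-type solitons for extrinsic geometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Rengaswami's theorem on the existence, uniqueness, convexity, regularity and asymptotics of the bowl-type soliton for flows by symmetric, elliptic, $\alpha$-homogeneous speeds. When the soliton is parametrized by its normal, the ratio of its two principal curvatures is governed by a scalar ODE on a fixed interval, and one pair of explicit barriers controls the solution from the tip to the far end. We use no PDE theory and distinguish no cases in $\alpha$. The same ODE shows exactly when the soliton is entire and when its graph is complete.
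\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Translating solutions are among the basic models for singularities of curvature flows \cite{AV,Ham}, and the first example to understand is the rotationally symmetric one, the bowl. This paper concerns its construction for the flows
\[
\frac{\partial \vec X}{\partial t}=-f(\kappa_1,\dots,\kappa_n)\,\vec N
\]
of hypersurfaces in $\R^{n+1}$, where $\vec N$ is the outward unit normal and the $\kappa_i$ are the principal curvatures.

For mean curvature flow, the bowl was obtained by Altschuler and Wu \cite{AW} by PDE methods, and Clutterbuck, Schn\"urer and Schulze \cite{CSS} found its asymptotics using ODE barriers. Several existence proofs based on the ODE alone are given in \cite{RSch}. Urbas \cite{Urb} treated powers of the Gauss curvature. General speeds were handled by Rengaswami \cite{Ren}, whose theorem is the starting point for the finer asymptotics in \cite{RTS,TS}. For the speeds they consider, Cogo, Lynch and Vi\v{c}\'anek Mart\'inez \cite[Appendix A]{CLV} observe that existence also follows from a construction of their own, and uniqueness from the maximum principle.

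The proof in \cite{Ren} studies the slope as a function of the radius. It builds a family of local supersolutions near the axis, proves a Cauchy estimate for approximate solutions, and appeals to Schauder theory at the tip. Entireness and asymptotics then need further barriers, with separate arguments for $\alpha<\frac12$, $\alpha=\frac12$ and $\alpha>\frac12$. Our purpose is to show that a change of variables makes these steps unnecessary. We keep the hypotheses of \cite{Ren}.

\begin{definition}
Let $\Omega\subset\R^n$ be a cone containing $\Gamma_+\doteqdot(0,\infty)^n$. A $C^1$ function $f:\Omega\to[0,\infty)$ is an \emph{admissible speed} if it is symmetric, satisfies $\partial_if>0$ for every $i$, and is homogeneous of some degree $\alpha>0$. With $\e\doteqdot(1,\dots,1)\in\R^{n-1}$, it is \emph{nondegenerate} if $f(0,\e)\doteqdot\lim_{q\downarrow0}f(q,\e)>0$, and \emph{degenerate} otherwise.

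A \emph{bowl-type soliton} is a graph $x_{n+1}=u(|x|)$ which translates under the flow with velocity $e_{n+1}$, where $u\in C^2([0,R))$, $0<R\le\infty$, $u(0)=u'(0)=0$, and $u$ does not extend to a solution on a larger interval.
\end{definition}

The following is \cite[Theorem 1.1]{Ren}, together with the regularity on the ball $B_R$ from \cite[\S4]{Ren}. H\"older classes are understood locally, and $C^{k,0}$ means $C^k$. The case $\beta=0$ of (ii) is a small addition, which Schauder theory does not give.

\begin{theorem}\label{thm:main}
Let $f$ be an admissible speed.
\begin{itemize}
\item[(i)] There is exactly one bowl-type soliton. It is strictly convex, and $u'(r)\to\infty$ as $r\to R$.
\item[(ii)] If $f$ is of class $C^{k,\beta}$, with $k\ge1$ and $0\le\beta<1$, then $x\mapsto u(|x|)$ belongs to $C^{k+2,\beta}(B_R)$. In particular, $u\in C^{k+2,\beta}([0,R))$.
\item[(iii)] If $f$ is nondegenerate, then $R=\infty$ and
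\[
u(|x|)=\frac{|x|^{\alpha+1}}{(\alpha+1)f(0,\e)}+o(|x|^{\alpha+1})\quad\text{as }|x|\to\infty\,.
\]
\end{itemize}
\end{theorem}

One point of terminology needs care. In \cite{Ren} bowl-type solitons are described as complete graphs, but what is constructed there is the maximal solution, as in the definition above. The graph itself can have finite height, and is then incomplete (see \cite{TS}, or \S\ref{sec:example}), so this reading is forced. Our second theorem settles completeness for every speed. It also supplies an integral test for entireness, of the kind anticipated in a remark in \cite[\S6]{Ren}. It is not used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:criterion}
Let $f$ be an admissible speed, and for $m=1,2$ set
\[
I_m\doteqdot\int_0^1\frac{f(q,\e)^m}{q^2}\,dq\,.
\]
The bowl-type soliton is entire if and only if $I_2=\infty$. Its graph is complete if and only if $I_1=\infty$, which is the case whenever $f$ is nondegenerate or $\alpha\le1$. If $I_1<\infty$, then attaching a vertical half-cylinder to the graph produces a complete convex translator of class $C^2$.
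\end{theorem}

Both theorems come from the equation
\[
2t\,y'=\frac{t}{1-t}-\alpha P(y),\qquad 0<t<1\,.
\]
Here $t$ is the squared sine of the angle of inclination, $P$ is an increasing function determined by $f$, and $P(y)=\kappa_2/\kappa_1-1$. The radius has dropped out, and is recovered from $y$ by an algebraic formula. The barriers are $\alpha P(y)=0$ and $\alpha P(y)=t/(1-t)$. They are valid on the whole interval and meet at $t=0$, so they give global existence, convexity and the behaviour at the tip together. The asymptotics reduce to the divergence of $\int^1dt/(1-t)$.

Several ingredients are borrowed. The sine of the inclination is a standard unknown for rotational surfaces (see, e.g., \cite{CC}), and parametrizing by the normal is classical; it is used for the Gauss curvature bowl in \cite{LF}. The quantity $e^{y/\alpha}$ is the one whose level sets serve as barriers in \cite{Ren}. Our lower barrier is the subsolution found there, and we follow that paper in starting approximate solutions on it. Trapping a solution between an isocline and another curve is the funnel argument of \cite{HW}, and the integral formula in \S\ref{sec:smooth} is a standard device for singular ODEs (cf.\ \cite{dHW}). Our contribution is to make $y$ the unknown and $t$ the variable, and to draw the consequences.

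\section{Preliminaries}

\subsection{ODE initial value problems}\label{sec:ode}
We need three textbook facts \cite[Chapters 1 and 2]{Tes} about a scalar equation $y'=\Phi(t,y)$, with $\Phi$ of class $C^1$ on an open subset of $\R^2$. Initial value problems have unique local solutions, so distinct solutions never meet. A solution can be continued as long as its graph stays in a compact subset of the domain. Finally, if $y_-'<\Phi(t,y_-)$ and $y_+'>\Phi(t,y_+)$, then a solution satisfying $y_-\le y\le y_+$ at one time does so at all later times.

\subsection{The rotational translator ODE}
Given $u$, write $r=|x|$ and $s\doteqdot u'/\sqrt{1+u'^2}$. The principal curvatures of the graph are $\kappa_1=ds/dr$ and $\kappa_2=\dots=\kappa_n=s/r$, and $-\langle\vec N,e_{n+1}\rangle=\sqrt{1-s^2}$. Thus we seek a $C^1$ function $s:[0,R)\to(-1,1)$ with
\begin{equation}\label{eq:s}
f\Big(\frac{ds}{dr},\frac sr\,\e\Big)=\sqrt{1-s^2}\,,\qquad s(0)=0\,,
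\end{equation}
where $s/r$ is read as $s'(0)$ at $r=0$. We recover $u$ from $u'=s/\sqrt{1-s^2}$.

Euler's identity $\alpha f=\sum z_i\partial_if$ shows that $f>0$ on $\Gamma_+$. Hence
\[
L(p)\doteqdot-\log f\Big(\frac1{1+p},\e\Big),\qquad p>-1\,,
\]
is a $C^1$ function with $L'>0$. Let $P\doteqdot L^{-1}$. It is defined on an open interval, has $P'>0$, and is of class $C^{k,\beta}$ if $f$ is.

We look for the inverse function of $s$ in the form
\[
r=s\,\rho(t),\qquad t\doteqdot s^2\in[0,1)\,,
\]
and put $p\doteqdot2t\rho'/\rho$. Then $1/\kappa_2=\rho$ and $1/\kappa_1=dr/ds=(1+p)\rho$. By homogeneity, \eqref{eq:s} becomes
\begin{equation}\label{eq:alg}
f\Big(\frac1{1+p},\e\Big)=\rho^\alpha\sqrt{1-t}\,.
\end{equation}
Set $y\doteqdot L(p)$, so that the left hand side is $e^{-y}$. Taking logarithms and differentiating gives
\begin{equation}\label{eq:y}
2t\,y'=\frac t{1-t}-\alpha P(y)\,.
\end{equation}
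We will solve \eqref{eq:y} and then reverse these steps.

\subsection{An example}\label{sec:example}
For $n=2$ and $f=(\kappa_1\kappa_2)^2$, equation \eqref{eq:s} is solved by $(1-s^2)^{3/4}=1-\frac34r^2$. Here $R=2/\sqrt3$, and $u'\le(1-\frac34r^2)^{-2/3}$ is integrable on $[0,R)$. So the bowl has finite height, and by Proposition \ref{prop:unique} below this speed has no bowl whose graph is complete.

\section{Existence and uniqueness}

\begin{lemma}\label{lem:y}
Equation \eqref{eq:y} has a solution on $(0,1)$ such that
\begin{equation}\label{eq:funnel}
0\le\alpha P(y)\le\frac t{1-t}\,.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:funnel} say that $y_-\le y\le y_+$, where
\[
y_-\doteqdot L(0),\qquad y_+\doteqdot L\Big(\frac{t}{\alpha(1-t)}\Big)\,.
\]
The right hand side of \eqref{eq:y} is positive along $y_-$ and zero along $y_+$, while $y_-'=0$ and $y_+'>0$. By \S\ref{sec:ode}, the solution $y_\epsilon$ with $y_\epsilon(\epsilon)=L(0)$ therefore satisfies \eqref{eq:funnel} and exists on all of $[\epsilon,1)$. Since solutions do not cross, $y_\epsilon$ increases as $\epsilon\downarrow0$, to a limit $y$ satisfying \eqref{eq:funnel}. Dominated convergence in the integrated form of \eqref{eq:y} shows that $y$ is a solution.
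\end{proof}

Fix this solution from now on. By \eqref{eq:funnel} it extends continuously to $t=0$ with $y(0)=L(0)$, and by \eqref{eq:y} and \eqref{eq:funnel},
\begin{equation}\label{eq:lip}
0\le y'\le\frac1{2(1-t)}\,.
\end{equation}

\begin{proposition}\label{prop:exist}
Problem \eqref{eq:s} has a solution $s:[0,R)\to[0,1)$ with $s'>0$ and $s(r)\to1$ as $r\to R$.
\end{proposition}

\begin{proof}
Define continuous functions on $[0,1)$ by
\[
p\doteqdot P(y)\ge0,\qquad \rho\doteqdot\Big(\frac{e^{-y}}{\sqrt{1-t}}\Big)^{1/\alpha}>0\,.
\]
Then \eqref{eq:alg} holds, and \eqref{eq:y} says that $2t\rho'=p\rho$. So the derivative of $r(s)\doteqdot s\rho(s^2)$ is $(1+p)\rho$, which is positive and continuous up to $s=0$. Hence $s\mapsto r(s)$ is a $C^1$ diffeomorphism of $[0,1)$ onto some interval $[0,R)$. Its inverse satisfies
\[
f\Big(\frac{ds}{dr},\frac sr\,\e\Big)=\rho^{-\alpha}f\Big(\frac1{1+p},\e\Big)=\sqrt{1-s^2}\,.\qedhere
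\]
\end{proof}

\begin{proposition}\label{prop:unique}
Every $C^1$ solution $\tilde s:[0,\tilde R)\to(-1,1)$ of \eqref{eq:s} is a restriction of $s$.
\end{proposition}

\begin{proof}
At $r=0$ we have $f(\lambda,\dots,\lambda)=1$ with $\lambda=\tilde s'(0)$. Euler's identity gives $\alpha=\lambda\sum\partial_if$, so $\lambda>0$. Let $[0,r_0)$ be the largest initial interval on which both solutions are defined and $\tilde s'>0$. There both curvature vectors lie in $\Gamma_+$, where $f$ is increasing in each variable. As the right hand side of \eqref{eq:s} is strictly decreasing in $s\ge0$, the inequality $s>\tilde s$ forces $s'<\tilde s'$, and likewise with the roles exchanged. So $(s-\tilde s)^2$ is nonincreasing, and $s=\tilde s$ on $[0,r_0)$.

If $r_0<\min\{R,\tilde R\}$, then $\tilde s'(r_0)=s'(r_0)>0$, contrary to the choice of $r_0$. Thus $r_0=\min\{R,\tilde R\}$. Finally $\tilde R\le R$, since otherwise $\tilde s(R)=1$.
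\end{proof}

The function $u(r)\doteqdot\int_0^rs/\sqrt{1-s^2}$ is therefore the only bowl-type soliton. Its principal curvatures $s'$ and $s/r$ are positive, and $u'\to\infty$ as $r\to R$. This establishes part (i) of Theorem \ref{thm:main}.

\section{Smoothness at the origin}\label{sec:smooth}

Let $f$ be of class $C^{k,\beta}$, with $k\ge1$ and $0\le\beta<1$.

\begin{lemma}\label{lem:smooth}
We have $y\in C^{k,\beta}([0,1))$ and $y'>0$.
\end{lemma}

\begin{proof}
Put $a\doteqdot\frac\alpha2P'(y)>0$ and $b\doteqdot\frac12(1-t)^{-2}$. Differentiating \eqref{eq:y} on $(0,1)$, we see that $w\doteqdot ty'$ solves the linear equation $w'+\frac atw=b$. Moreover, $w\to0$ as $t\to0$ by \eqref{eq:lip}. Apply variation of constants on $[\epsilon,t]$, let $\epsilon\to0$, and rescale the variables of integration by $t$. The result is
\begin{equation}\label{eq:formula}
y'(t)=\int_0^1b(\sigma t)\,e^{-A_\sigma(t)}\,d\sigma,\qquad A_\sigma(t)\doteqdot\int_\sigma^1a(\tau t)\,\frac{d\tau}\tau\ge0\,.
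\end{equation}
In particular, $y'>0$.

Fix $T<1$. By \eqref{eq:lip}, $y$ is Lipschitz on $[0,T]$, and so lies in $C^{0,\beta}([0,T])$. Suppose that $y\in C^{j,\beta}([0,T])$ for some $j<k$, and write $\|\cdot\|$ for the norm of this space. Then $\|a\|<\infty$ and $\|A_\sigma\|\le\|a\|\,|\log\sigma|$. Since $A_\sigma\ge0$, the chain rule bounds the norm of the integrand in \eqref{eq:formula} by $C(1+|\log\sigma|)^{j+1}$, which is integrable in $\sigma$. Hence $y'\in C^{j,\beta}([0,T])$, and the lemma follows by induction on $j$.
\end{proof}

It follows that $\rho$ and $t\rho'=\frac12p\rho$ both belong to $C^{k,\beta}([0,1))$. Consequently $\rho$ is $C^{k+1}$ for $t>0$, and $t\rho^{(k+1)}=(t\rho')^{(k)}-k\rho^{(k)}$ extends to an element of $C^{0,\beta}([0,1))$.

Now consider the $C^k$ bijection
\[
Z:B_1\to B_R,\qquad Z(\xi)\doteqdot\rho(|\xi|^2)\,\xi\,.
\]
For $\xi\ne0$, each partial derivative of $Z$ of order $k+1$ is a sum of polynomial multiples of the functions $\rho^{(j)}(|\xi|^2)$ with $j\le k$, and of one term
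\[
Q(\xi)\,\rho^{(k+1)}(|\xi|^2)=\frac{Q(\xi)}{|\xi|^2}\cdot\big(t\rho^{(k+1)}\big)\Big|_{t=|\xi|^2}\,,
\]
where $Q$ is a homogeneous polynomial of degree $k+2\ge3$. The quotient $Q(\xi)/|\xi|^2$ is Lipschitz on $B_1$. So all these terms extend to $C^{0,\beta}$ functions on $B_1$, and $Z\in C^{k+1,\beta}(B_1)$. The eigenvalues $\rho$ and $(1+p)\rho$ of $DZ$ are positive, so $Z^{-1}$ is of class $C^{k+1,\beta}$ too. The function $U(x)\doteqdot u(|x|)$ satisfies
\[
DU(Z(\xi))=\frac{\xi}{\sqrt{1-|\xi|^2}}\,,
\]
and therefore $U\in C^{k+2,\beta}(B_R)$. This establishes part (ii) of Theorem \ref{thm:main}.

\section{Nondegenerate speeds}

\begin{lemma}\label{lem:p}
For every admissible speed, $p\to\infty$ as $t\to1$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, $p=P(y)$ is nondecreasing. If it were bounded, then $y=L(p)$ would be bounded as well. But \eqref{eq:y} would then give $y'\ge\frac1{2(1-t)}-C$ on $[\frac12,1)$, so that $y\to\infty$.
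\end{proof}

Since $r=s\rho$ and $u'=s/\sqrt{1-t}$, equation \eqref{eq:alg} and Lemma \ref{lem:p} give
\[
\frac{r^\alpha}{u'(r)}=s^{\alpha-1}f\Big(\frac1{1+p},\e\Big)\longrightarrow f(0,\e)\quad\text{as }r\to R\,.
\]
We know that $u'\to\infty$. So if $f(0,\e)>0$, then $R=\infty$ and $u'(r)=r^\alpha/f(0,\e)+o(r^\alpha)$. Integrating gives part (iii), and the proof of Theorem \ref{thm:main} is complete.

\section{Degenerate speeds}

We now prove Theorem \ref{thm:criterion}. The argument applies to all admissible speeds, although only degenerate ones can make $I_1$ or $I_2$ finite.

Put $c\doteqdot\sqrt{1-t}$. By Lemmas \ref{lem:smooth} and \ref{lem:p}, $p$ increases strictly from $0$ to $\infty$ as $c$ decreases from $1$ to $0$. Meanwhile $\rho$ increases from $\rho(0)>0$ to $R$. We compute the area under the graph of $p$, as a function of $c^m$, in two ways, and then use \eqref{eq:alg} with $q=1/(1+p)$:
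\[
J_m\doteqdot\int_0^1p\,d(c^m)=\int_0^\infty c^m\,dp=\int_0^1\rho^{-m\alpha}\,\frac{f(q,\e)^m}{q^2}\,dq\,.
\]
Thus
\begin{equation}\label{eq:IJ}
I_m<\infty\implies J_m<\infty,\quad\text{and the converse holds if }R<\infty\,.
\end{equation}

\subsection{Entireness}
We have $\log(R/\rho(0))=\int_0^1\frac p{2t}\,dt$, and the integrand is bounded near $t=0$ by \eqref{eq:funnel}. So $R$ is finite exactly when $J_2=\int_0^1p\,dt$ is. By \eqref{eq:IJ}, this happens exactly when $I_2<\infty$.

\subsection{Completeness}
Since $u$ is convex and increasing, its graph is complete if and only if $\sup u=\infty$. If $R=\infty$, then $\sup u=\infty$. In this case $I_2=\infty$, and hence $I_1=\infty$, because $f(\cdot,\e)$ is bounded on $(0,1]$. If $R<\infty$, we use $du=\frac sc(1+p)\rho\,ds=-(1+p)\rho\,dc$ to write
\[
\sup u=\int_0^1(1+p)\rho\,dc\,.
\]
This is finite exactly when $J_1$ is, that is, by \eqref{eq:IJ}, when $I_1<\infty$. Clearly $I_1=\infty$ for nondegenerate speeds. The same holds when $\alpha\le1$, since
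\begin{equation}\label{eq:lower}
f(q,\e)\ge f(q,q\e)=q^\alpha f(1,\e)\quad\text{for }0<q\le1\,.
\end{equation}

Suppose finally that $I_1<\infty$. Then $R$ and $\sup u$ are finite, and $f(0,\e)=0$. As $r\to R$, the profile curve becomes vertical and its curvature $1/((1+p)\rho)$ tends to $0$. The graph therefore joins the half-cylinder $\partial B_R\times[\sup u,\infty)$ to form a complete convex $C^2$ hypersurface. On the half-cylinder, both the speed $R^{-\alpha}f(0,\e)$ and $\langle\vec N,e_{n+1}\rangle$ vanish, so the translator equation holds there as well. This finishes the proof of Theorem \ref{thm:criterion}.

\begin{remark}
The entireness criteria of \cite[Theorems 1.2--1.4]{Ren} are special cases. If $\alpha\le\frac12$, then $I_2=\infty$ by \eqref{eq:lower}. For a degenerate speed, consider the curve $f(z_1,z_2\e)=1$ as $z_2\to\infty$, and put $q=z_1/z_2$, so that $f(q,\e)=z_2^{-\alpha}$. A bound $z_1\le Cz_2^{1-2\alpha}$ says that $q\le Cf(q,\e)^2$, which gives $I_2=\infty$. A bound $z_1\ge Cz_2^{-\ell}$ with $C>0$ and $0\le\ell<2\alpha-1$ says that $f(q,\e)^2\le C'q^{2\alpha/(\ell+1)}$, which gives $I_2<\infty$.
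\end{remark}

\end{document}
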